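# The optimal trade-off between length and route factor in spatial distribution networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A distribution network should be short in total and should offer direct routes to its root. We determine, up to constant factors, how far these aims can be reconciled for $n$ vertices scattered at random in the plane. If the network may be $1+\delta$ times as long as the minimum spanning tree, the smallest attainable route factor exceeds 1 by an amount of order $1/[\sqrt n\,(\delta+\delta^3)]$, for all $\delta$ from order $n^{-1/2}$ to order $n^{1/2}$. We give two constructions that together attain this bound, one a greedy growth rule and the other based on critical percolation. We also show that the space-filling growth model of Gastner and Newman misses it by nearly a factor of $\sqrt n$.

---

A distribution network joins a set of sites, or *vertices*, to a single *root*, such as a reservoir or a central station. Its cost is the total length of its edges. Its efficiency is measured by the *route factor*, the mean ratio of the distance to the root along the network to the distance in a straight line. The minimum spanning tree (MST) is best by the first measure, and the star, in which each vertex has its own edge to the root, is best by the second. Gastner and Newman [1] found that real sewer, gas, and rail systems do well by both, and showed by simulation that two greedy growth rules on random points do likewise. Their second rule is known in circuit design as the Prim–Dijkstra construction [2].

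Two lines of rigorous work bear on this observation. Shallow-light trees keep the ratio below $1+\epsilon$ at every vertex of an arbitrary point set, with length at most $1+2/\epsilon$ times that of the MST [3]. In the plane the coefficient 2 has recently been lowered to about 0.987 for small $\epsilon$ [4], and for worst-case points it cannot go below about 0.862 [5]. Closer to our subject, Aldous and Kendall [6] showed that for $n$ points in a square of area $n$, adding $\delta n$ to the length of the Steiner tree makes the mean detour between all pairs $O(\log n)$, for any fixed $\delta>0$. Their networks have extra junctions, and their lower bound, of order $\sqrt{\log n}$, concerns the all-pairs average (see also Ref. [7]). None of these results determines how much length a given route factor requires on random points. In this paper we answer that question with matching upper and lower bounds.

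Let $Q$ be a square of side $R=\sqrt n$ with the root at its center, the origin. Let $X$ be a Poisson process of unit density in $Q$, with $N$ points. A network is a connected graph on $X\cup\{0\}$ with straight edges and no junctions other than its vertices. We write $L$ for its length, $M$ for the length of the MST, and $l_x$ for the network distance from $x$ to the root. The *detour* of $x$ is $\tau_x=l_x-|x|$, and the route factor is

$$q=1+\frac1N\sum_{x\in X}\frac{\tau_x}{|x|}.\tag{1}$$

Let $\Delta(\epsilon)$ be the least value of $L-M$ among networks with $q\le1+\epsilon$, and put

$$D=\epsilon\sqrt n,\qquad \Phi=n\,\min\{D^{-1},\,D^{-1/3},\,\sqrt n\}.\tag{2}$$

Our main result is the following.

*There is an absolute constant $\epsilon_0>0$ with this property. For every $\eta>0$ there are $c,C>0$ such that, for all large $n$ and each $0\le\epsilon\le\epsilon_0$, we have $c\Phi\le\Delta(\epsilon)\le C\Phi$ with probability at least $1-\eta$.*

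| range of $\epsilon$ | bound from Refs. [3,4] or the star | true order of $\Delta(\epsilon)$ |
|---|---|---|
| $n^{-1/2}\le\epsilon\le\epsilon_0$ | $n/\epsilon$ | $\sqrt n/\epsilon$ |
| $n^{-2}\le\epsilon\le n^{-1/2}$ | $n^{3/2}$ | $n^{5/6}\epsilon^{-1/3}$ |
| $\epsilon\le n^{-2}$ | $n^{3/2}$ | $n^{3/2}$ |

TABLE I. Length needed in excess of the MST for a route factor of $1+\epsilon$. The trees of Refs. [3,4] meet the stronger requirement of bounding the ratio at every vertex.

Since $M$ is of order $n$ with probability tending to 1 [8], the result can be inverted. The best route factor among networks with $L\le(1+\delta)M$ satisfies

$$q-1\asymp\frac1{\sqrt n\,(\delta+\delta^3)},\qquad Cn^{-1/2}\le\delta\le c\,n^{1/2}.\tag{3}$$

In what follows $c$ and $C$ are positive constants that may change from line to line, and $\|U\|=(\mathbb E U^2)^{1/2}$. We use the Mecke formula [9], by which the expectation of a sum over tuples of distinct Poisson points is an integral over their positions. A step from $x$ to $y$ has *local detour*

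$$a(x,y)=|x-y|+|y|-|x|\ge0,\tag{4}$$

and local detours add up along a route to give $\tau_x$. If the step has length $r$ and makes an angle $\phi\in[-\pi,\pi]$ with the direction of the root, then $|y|^2=(|x|-r\cos\phi)^2+r^2\sin^2\phi$. It follows that

$$a\ge r\phi^2/5\ \text{ always},\qquad a\le r\phi^2\ \text{ if } r\le|x|/2.\tag{5}$$

We begin with the lower bound. Any network can be replaced by its tree $T$ of shortest routes, which has the same $q$ and no greater length. If $q\le1+\epsilon$, at least three quarters of the vertices have $\tau_x\le4\epsilon|x|$. With probability tending to 1 we have $N\ge0.99n$, and at most $n/5$ vertices lie within $R/4$ of the root. Then at least $n/2$ vertices are *well served*, meaning that

$$|x|\ge R/4,\qquad\tau_x\le4D.\tag{6}$$

Suppose first that $D$ is small. We use the familiar fact that nearly straight routes are confined to thin regions [7,10]. By (5), the points $y$ within distance $\ell$ of $x$ that have $a(x,y)\le4D$ fill an area of at most $6D^{1/2}\ell^{3/2}$. Take $\ell=\min\{R/4,\kappa D^{-1/3}\}$ with $\kappa=\kappa(\eta)$ small. By Markov's inequality, with probability at least $1-\eta/4$ at most $n/10$ vertices have another point of $X$ in this region. Every other well-served vertex begins its route with an edge of length at least $\ell$, so $L\ge0.4n\ell$. Since $M\le Cn$, this gives $L-M\ge c\Phi$ whenever $D$ is below some constant $D_0(\eta)$.

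For $D\ge D_0$ it suffices to prove $L-M\ge cn/\max\{1,D\}$. Here we must allow for the fact that a new trunk line makes some MST edges unnecessary, and we use an inequality of Aldous, Bordenave, and Lelarge [11]. Let $p(e)$ be the least $t$ for which the ends of $e$ are joined by a sequence of vertices with steps of at most $t$. If steps of at most $t$ divide the vertices into $k$ components, then the MST has exactly $k-1$ edges longer than $t$, while $T$ has at least $k-1$ edges with $p(e)>t$. Integrating over $t$ gives $\sum_{e\in T}p(e)\ge M$.

Call an edge *clear* if the disk of radius $|e|/4$ about its midpoint contains no point of $X$, and *costly* otherwise. A costly edge has $p(e)\le3|e|/4$, so

$$L-M\ge\sum_{e\in T}\bigl(|e|-p(e)\bigr)\ge\frac14\sum_{\text{costly }e\in T}|e|.\tag{7}$$

We now show that direct routes cannot avoid costly edges. Fix a small $\theta<1/4$, and call a step from $x$ to $y$ *straight* if $a(x,y)\le\theta|x-y|$. The *interval* of an inward step is $[\,|y|,|x|\,]$. For a straight step $|x|-|y|\ge(1-\theta)|x-y|$, so the triangle inequality places its midpoint disk inside the annulus $|y|<|z|<|x|$. Straight steps with disjoint intervals therefore have distinct endpoints and disjoint disks.

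Given $s>0$, call a location $y_0$ *exceptional* if there are clear straight steps $(x_1,y_1),\dots,(x_k,y_k)$ between points of $X$, with disjoint intervals, such that

$$\sum_i|x_i-y_i|\ge s/4,\qquad\sum_i|x_i-y_{i-1}|\le3s.\tag{8}$$

The indicator of (8) is at most $e^{-s}\prod_i\exp(16|x_i-y_i|-|x_i-y_{i-1}|)$. At least a quarter of each disk lies in $Q$, so a step of length $r$ is clear with probability at most $e^{-r^2/21}$. By (5), a straight step has $|\phi|\le\sqrt{5\theta}$. The Mecke formula then gives

$$\mathbb P(y_0\text{ exceptional})\le e^{-s}\sum_{k\ge1}(2\pi A)^k,\qquad A=2\sqrt{5\theta}\int_0^\infty re^{16r-r^2/21}\,dr.\tag{9}$$

We choose $\theta$ so that $2\pi A\le1/2$, which makes this probability at most $e^{-s}$.

Set $\epsilon_0=\theta/256$. Tile $Q$ with squares whose side $s$ is between one and two times $\max\{s_0,16D/\theta\}$, where $s_0=s_0(\eta)$ is large. Then $s\le R/8$ and $4D\le\theta s/4$. Take a well-served vertex $x$ in a square whose center is not exceptional, and follow its route until it first reaches a vertex at radius $|x|-s$ or less. The steps before the last have total length at most $s+\tau_x<1.1s$. With probability tending to 1, every disk of radius $R/32$ centered in $Q$ contains a point, so a last step that ends at the root is costly.

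The intervals of the inward steps cover $[\,|x|-s,|x|\,]$. Steps that are not straight have total length at most $\tau_x/\theta\le s/4$. Clear straight steps cover at most $s/2$. Indeed, a minimal subcover of their intervals splits into two families of disjoint intervals, and otherwise one of these would satisfy (8). Costly steps thus cover at least $s/4$. Counting at most the first $s$ of the last step, we find costly length at least $s/4$ within distance $3s$ of the center of the square.

For large $s_0$, the expected number of vertices in squares that have an exceptional center or hold more than $2s^2$ points is an arbitrarily small multiple of $n$. With probability at least $1-\eta/4$ it is at most $n/10$. The remaining well-served vertices then occupy at least $n/(5s^2)$ squares. No point lies within $3s$ of more than 49 centers, so (7) gives $L-M\ge cn/s$. The events used do not depend on the network, and the lower bound is proved.

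We turn now to networks that attain this bound. We construct trees with

$$\mathbb E\,q\le1+\epsilon,\qquad\mathbb E(L-M)\le C\Phi,\tag{10}$$

with $C$ absolute. Applying (10) with $\eta\epsilon/4$ in place of $\epsilon$ and using Markov's inequality gives the stated upper bound. The star has $q=1$ and $L\le NR$, which settles the case $\epsilon\le n^{-2}$. We also use the star if $N<n/2$ or if one of the four corner squares of $Q$ of side $R/8$ is empty. These events have probability at most $Ce^{-cn}$ and add $o(1)$ to the expected length.

Our first model is a greedy growth rule with a layered structure, like the Poisson hierarchies of Ref. [12]. Give each vertex independently a *rank* $m\ge0$ with probability $\rho_m=\frac34 4^{-m}$. The ranks form independent Poisson processes of densities $\rho_m$. Vertices are added in order of decreasing rank. A vertex $x$ of rank $m-1$ is joined to whichever $y$, among the root and the vertices of rank $m$, minimizes

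$$w_m(x,y)=|x-y|+\lambda4^m a(x,y).\tag{11}$$

As in Ref. [1], the weight balances length against directness. Here, however, directness counts for more on edges that will serve more vertices.

Fix $x\in Q$, suppose that $\mu=\lambda4^m\ge1$, and let $W$ be the minimum of (11). The root gives $W\le|x|$. For $t<|x|$, consider the sector with apex $x$, radius $t/2$, and half-angle $1/(2\sqrt\mu)$ that points toward the root. It lies in $Q$, because $Q$ contains the convex hull of $x$ and the disk of radius $|x|/\sqrt2$ about the root. By (5), every point of the sector has weight at most $t$. Hence

$$\mathbb P(W>t)\le e^{-\rho_mt^2/(8\sqrt\mu)},\qquad\|W\|\le4\lambda^{1/4}2^{3m/2}.\tag{12}$$

The chosen edge has length at most $W$ and local detour at most $W/\mu$.

Now let $k\ge1$ with $\lambda4^k\ge1$. Consider the route that starts at any fixed location and picks successively from ranks $k,k+1,\dots$ until it reaches the root. Each rank is independent of those used before it, so (12) applies at every step. Let $\tau$ be the detour of this route, and let $L_k$ be the length of the edges chosen by vertices of rank at least $k-1$. Summing geometric series gives

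$$\|\tau\|\le C\lambda^{-3/4}2^{-k/2},\qquad\mathbb EL_k\le Cn\lambda^{1/4}2^{-k/2}.\tag{13}$$

For $\lambda\ge1$ these bounds apply to all ranks. Since $\int_Qdx/|x|\le CR$, we obtain $\mathbb E(q-1)\le C\lambda^{-3/4}/R$ and $\mathbb EL\le Cn\lambda^{1/4}$. Choosing $\lambda=(C/D)^{4/3}$ proves (10) whenever $D$ is at most any fixed constant.

For large $D$ the first model is too expensive, because its length exceeds $M$ by an amount that we can bound only by $Cn$. Our second model starts from the MST $T_0$ of $X$ and adds a few *links*. We will show that links of total length $O(n/h)$ reduce the detours to $O(h)$. Routes will run mostly along critical percolation clusters, whose connection with the MST is well known [13]. These clusters are long but sparse, so they offer free paths that are not too tortuous.

We need some standard properties of $T_0$. Its degrees are at most 6, and the disk having one of its edges as diameter contains no other point of $X$. In particular, for any point on an edge, an endpoint of that edge is a nearest point of $X$. Also $T_0$ has length at most $M+8R$, as we see by deleting the root from the full MST and joining its neighbors in a path.

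Let $b$ be the critical connection distance for continuum percolation at unit density. A *chain* is a sequence of points with steps of at most $b$, and a *cluster* is a maximal set of points connected by chains. Each cluster of $X$ is spanned by edges of $T_0$ of length at most $b$. We use two published facts about the Poisson process in the whole plane.

(i) For every $\kappa>0$ there is $c>0$ such that, for all $r\ge1$, the disks of radius $b/2$ about the points contain a left-to-right crossing of a $\kappa r\times r$ rectangle with probability between $c$ and $1-c$ (Ref. [14], Theorem 1.1).

(ii) The probability that an increasing event in a bounded region is realized by $k$ disjoint sets of points is at most the $k$th power of its probability (the BK inequality [15]).

Let $r$ exceed a suitable constant $r_*$. Applying (i) to a slightly smaller rectangle shows that, with probability at least $c$, a $2r\times r$ rectangle contains a chain that comes within $b$ of both short sides. Applying (i) to four rectangles, together with the Harris–FKG inequality [9], shows that a chain crosses the annulus between concentric squares of sides $4r$ and $10r$ with probability at most $1-c$. Well-separated annuli are independent, so a chain from a given point reaches distance $t$ with probability at most $Ct^{-\gamma_0}$, for some $\gamma_0>0$.

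For a curve $\Gamma$, let $V(\Gamma)$ be the set of points of $X$ that are nearest to some point of $\Gamma$. Two curves that meet share such a vertex. So do a curve and a path of $T_0$ that meets it, provided the edge concerned is included whole. The key step is the following claim, in which $\gamma=\min\{\gamma_0/4,1/2\}$.

*For any $2r\times r$ rectangle $Z\subset Q$ with $r\ge1$, we can choose a curve $\Gamma\subset Z$ joining its short sides, and links of total length $H$, so that any two vertices of $V(\Gamma)$ are within distance $\Lambda$ along $T_0$ and the links, where*

$$\|H\|\le C,\qquad\|\Lambda\|\le Cr^{2-\gamma}.\tag{14}$$

To find $\Gamma$ we adapt an idea from critical first-passage percolation [16]. Take $Z$ horizontal and $r\ge r_*$, and tile $Z$ with square cells of side between $1/2$ and 1. Let $U_0$ consist of the cells within $b$ of the left side. Given $U_j$, let $U_j'$ consist of the cells within $b$ of $U_j$, and follow all chains in $Z$ that start in $U_j'$. Form $U_{j+1}$ by adding to $U_j'$ the cells within $b$ of the points so reached. This inspects only the cells of $U_{j+1}$, so the process outside them remains Poisson. Stop at the first stage $J$ at which $U_J$ comes within $b$ of the right side.

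Suppose we have not stopped at stage $j$, and replace the points in $U_j$ by an independent copy. The result is a Poisson process independent of the history, so with probability at least $c$ it has a chain crossing $Z$. After its last visit to $U_j$, this chain starts in $U_j'$ and uses only real points, which forces $J=j+1$. Thus $J$ has a geometric tail, uniformly in $r$. Tracing the stages backward gives a crossing $\Gamma$ made of at most $J$ chains and at most $2J+2$ straight jumps, each of length at most $b+2$. Put $g=(2J+2)(b+2)$.

Suppose that $g\le r$. Then $\Gamma$ contains a point of $X$, and every point of $\Gamma$ is within $g$ of $X$. A vertex nearest to a point on a chain belongs to the cluster of that chain. The other vertices of $V(\Gamma)$ lie in $2J+2$ disks of radius $2g$. Distinct clusters are more than $b$ apart, so $V(\Gamma)$ meets at most $Cg^3$ clusters.

A path of $T_0$ within a cluster may wander far from $Z$, so we cut the clusters down. Let $Z^+$ be the concentric square of side $12r$. Define the *fragments* to be the components of $X\cap Z^+$ under edges of $T_0$ of length at most $b$. A fragment that meets $V(\Gamma)$ but is not a whole cluster must cross the annulus between the squares of sides $4r$ and $10r$. Fragments are disjoint, so by (ii) the number $K$ of fragments crossing this annulus has a geometric tail. Hence $V(\Gamma)$ meets $f\le Cg^3+K$ fragments.

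Since $\Gamma$ is connected, these fragments can be joined by $f-1$ links, each between two vertices nearest to a common point of $\Gamma$. Therefore $H\le2gf$, which has bounded moments. Also $\Lambda$ is at most $H$ plus $b$ times the number of points in the $f$ fragments.

Let $Y$ count the points of $Z^+$ whose cluster has diameter greater than $\sqrt r$. Then $\mathbb EY\le Cr^{2-\gamma_0/2}$. Since $Y$ is at most a Poisson variable of mean $144r^2$, it follows that $\|Y\|\le Cr^{2-\gamma_0/4}$. Every fragment of diameter at most $\sqrt r$ lies in one of $O(r)$ fixed squares of side $2\sqrt r$, and the largest population $S$ of these squares has $\mathbb ES^4\le Cr^5$. The $f$ fragments hold at most $Y+fS$ points, and $\|fS\|\le Cr^{5/4}$. This gives (14) on the event $g\le r$.

If $g>r$, or if $r<r_*$, take $\Gamma$ to be a straight segment and link all of $V(\Gamma)$ to one of its members. These vertices lie within $u+3r$ of the center of $Z$, where the distance $u$ from the center to $X$ has a Gaussian tail. So $\Lambda\le H$, and the fourth moment of the length of this star is at most $Cr^{12}$. The case has probability at most $Ce^{-cr}$, and by the Cauchy–Schwarz inequality it adds only a constant to the norms in (14). The claim is proved.

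These crossings can be strung together. Call $r=R/2^i$ a *scale* if $1\le r\le R/2$. A *domino* of scale $r$ is a pair of adjacent squares of the grid of side $r$. Given a row of grid squares, take crossings of all dominoes in the row and, for each square, of a perpendicular domino containing it. A horizontal and a vertical crossing of the same square must meet, so these curves contain a curve running along the whole row. Now let $Z$ have scale $r$ and let $\xi\le r$ be a scale. Using a row of squares of side $\xi$ inside $Z$, or (14) itself if $\xi=r$, we obtain a crossing of $Z$ with

$$\mathbb EH\le Cr/\xi,\qquad\|\Lambda\|\le Cr\xi^{1-\gamma}.\tag{15}$$

We can now assemble the network. Fix a scale $h\ge2$, and let $r_0$ be the scale in $[\sqrt h,2\sqrt h)$. For each scale $r$ from $r_0$ to $h$, build the links of (15) for every domino, taking $\xi$ to be the smallest scale that is at least $\min\{r,(h/r)^{1+\gamma}\}$. There are at most $2n/r^2$ dominoes of scale $r$, so the expected cost is at most

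$$C\sum_r\frac n{r\xi}\le Cn\sum_r\Bigl[\frac1{r^2}+\frac1h\Bigl(\frac rh\Bigr)^{\gamma}\Bigr]\le\frac{Cn}h.\tag{16}$$

A route that uses a bounded number of crossings at each scale has length of norm at most

$$C\sum_rr\xi^{1-\gamma}\le Ch\sum_r(r/h)^{\gamma^2}\le Ch.\tag{17}$$

Both sums converge geometrically because $\gamma>0$. This is where the sparseness of critical clusters is needed.

For trunk lines we use the first model on the vertices of rank at least $k$, where $h\le2^k<2h$ and $\lambda=4^{-k}$. For each domino of scale $h$, start a route at its center $z$ as in (13), and link a vertex $v$ of its set $V(\Gamma)$ to the first vertex of that route. By (12) and (13), the first step and the detour of the route have norm at most $Ch$. The same is true of $|v-z|\le u+3h$. The trunk lines and these links thus have expected length at most $Cn/h$. Finally, we link each vertex with $|x|\le1$ directly to the root. Since $R\le n/h$, the whole network has $\mathbb E(L-M)\le Cn/h$.

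It remains to route a vertex $x$ lying in a grid square $B$ of side $r_0$. Follow $T_0$ toward a point in the most distant corner square of $Q$. By the time one coordinate has changed by $2r_0$, the path has traversed a row or column of the grid. It has therefore met the crossing of one of a bounded number of dominoes of scale $r_0$ near $B$.

Every edge used so far has an end in the square of side $5r_0$ concentric with $B$. By the empty-disk property and the Mecke formula, the longest edge of $T_0$ with an end in a given unit cell has a Gaussian tail. As degrees are at most 6, the total length of the edges with an end in that cell has bounded norm. This first part of the route thus has length of norm at most $Cr_0^2\le Ch$.

From there we climb through the scales. Suppose the current crossing, of scale $r<h$, traverses a grid square horizontally, and let $P$ be the grid square of side $2r$ containing that square. The crossing meets that of the vertical half of $P$ containing the square. This in turn meets the crossing of a horizontal domino of scale $2r$ containing $P$. The vertical case is the same. So a predetermined sequence of dominoes, two per scale, leads to a domino of scale $h$ whose center is within $Ch$ of $x$, and from there the trunk lines lead to the root.

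Using (17) and summing over the possible first dominoes, we find that all vertices of $B$ have detour at most a single random variable $\tau_B$ with $\|\tau_B\|\le Ch$. Let $\omega_B$ be the sum of $1/|x|$ over the vertices of $B$ with $|x|>1$. Computing its mean and variance gives $\|\omega_B\|\le C\int_Bdx/|x|$. By the Cauchy–Schwarz inequality,

$$\mathbb E(q-1)\le\frac2n\sum_B\|\tau_B\|\,\|\omega_B\|\le\frac{Ch}R.\tag{18}$$

Take $h$ to be the largest scale not exceeding $D/C$, and keep only the tree of shortest routes. This proves (10) for large $D$ and completes the proof of the main result.

Let us compare this optimum with the second model of Ref. [1]. That model repeatedly joins an unconnected vertex $i$ to a connected vertex $j$ so as to minimize $d_{ij}+\beta l_j$, where $d_{ij}$ is Euclidean distance. We run it until all of $X$ is connected, and allow constants to depend on $\beta$. *For fixed $0<\beta<1$, its route factor satisfies $q-1\ge c(\log n)^{-8}$ with probability tending to 1.*

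To see this, let the longest edge, of length $\ell$, join $i$ to its parent $j$. Let $k\in X$ satisfy $d_{jk}<\ell$ and $d_{ik}<\beta\ell$. Then $k$ was connected before $i$, and since $i$ preferred $j$,

$$\beta l_k\ge\beta l_j+\ell-d_{ik}>\beta l_j+(1-\beta)\ell.\tag{19}$$

If $k$ joined by an edge of length $e_k$, its weight was $\beta l_k+(1-\beta)e_k$. Had $j$ been unconnected at that moment, some edge on the eventual route to $j$ would have been available with weight at most $\beta l_j+(1-\beta)\ell$, contradicting (19). So $j$ was available, and $\beta l_k+(1-\beta)e_k\le d_{jk}+\beta l_j$. Combined with (19), this gives

$$(1-\beta)e_k\le d_{jk}+d_{ik}-\ell.\tag{20}$$

Now take any two vertices at a large distance $\ell$. Center $c\ell$ disjoint disks of radius 2, none containing the root, on the part of the segment between distances $\beta\ell/3$ and $2\beta\ell/3$ from $i$. Independently, with probability at least $c$, each disk holds exactly one point, lying within 1 of its center. Such a point has $e_k\ge1$, while the right side of (20) is $O(1/\ell)$. A union bound over pairs therefore shows that, with probability tending to 1, no edge is longer than $\ell_*=C\log n$.

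Repeat the count (9) with "clear" replaced by "of length at most $\ell_*$" and with the exponents divided by $\ell_*$. The factor $2\pi A$ becomes at most $C\ell_*^4\sqrt\theta$, so for $\theta=c\ell_*^{-8}$ a location is exceptional with probability at most $e^{-s/\ell_*}$. With $s=R/8$, none of the 64 centers is exceptional, with probability tending to 1. Suppose a vertex with $|x|\ge R/4$ had $\tau_x\le\theta s/4$. By the covering argument above, its straight steps would cover at most $s/2$ and its other steps at most $s/4$ of an interval of length $s$, which is impossible. Hence $q-1\ge c\theta$, as claimed. By contrast, Eq. (3) gives $q-1=O(n^{-1/2})$ for any fixed relative excess $\delta$, however small.

In summary, we have found the trade-off between length and route factor on random points, up to constant factors, from an excess length of order $\sqrt n$ all the way to the star. A fixed route factor close to 1 costs only a fraction of order $n^{-1/2}$ more than the MST, and no network can do better. Near the MST, halving $q-1$ costs about twice the excess length. Once the network is several times longer than the MST, $q-1$ falls as the inverse cube of its length.

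Several questions remain. Our constants are far from optimal, and we have not treated large route factors or networks with extra junctions. Our second construction is also planned rather than grown, and it would be interesting to know whether a simple greedy rule can match it near the MST.

---

[1] M. T. Gastner and M. E. J. Newman, J. Stat. Mech. P01015 (2006); arXiv:cond-mat/0409702.

[2] C. J. Alpert, T. C. Hu, J. H. Huang, A. B. Kahng, and D. Karger, IEEE Trans. Comput.-Aided Des. **14**, 890 (1995).

[3] S. Khuller, B. Raghavachari, and N. Young, Algorithmica **14**, 305 (1995).

[4] H. Le, S. Solomon, C. Than, C. D. Tóth, and T. Zhang, arXiv:2608.03951.

[5] M. Elkin and S. Solomon, SIAM J. Comput. **44**, 996 (2015).

[6] D. J. Aldous and W. S. Kendall, Adv. Appl. Probab. **40**, 1 (2008).

[7] D. Aldous and T. Lando, arXiv:1404.2653.

[8] J. M. Steele, *Probability Theory and Combinatorial Optimization* (SIAM, 1997).

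[9] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017).

[10] S. Solomon, J. Comput. Geom. **6**, 113 (2015).

[11] D. J. Aldous, C. Bordenave, and M. Lelarge, Ann. Inst. H. Poincaré Probab. Stat. **44**, 962 (2008).

[12] F. Baccelli and S. Zuyev, Oper. Res. **47**, 619 (1999).

[13] M. Aizenman, A. Burchard, C. M. Newman, and D. B. Wilson, Random Struct. Algorithms **15**, 319 (1999).

[14] D. Ahlberg, V. Tassion, and A. Teixeira, Probab. Theory Relat. Fields **172**, 525 (2018); arXiv:1605.05926.

[15] J. van den Berg, J. Appl. Probab. **33**, 420 (1996); see also M. Heydenreich, R. van der Hofstad, G. Last, and K. Matzke, arXiv:1908.11356, Theorem 2.1.

[16] J. T. Chayes, L. Chayes, and R. Durrett, J. Stat. Phys. **45**, 933 (1986).
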